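# Consistency thresholds for general stochastic block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mossel, Neeman and Sly showed that a planted bisection can be recovered exactly if and only if a test on a single vertex fails with probability $o(n^{-1})$. We prove the same criterion for the symmetric block model with up to $n^{1-\gamma}$ communities, at all edge densities. For an arbitrary connectivity matrix and communities of size at least $n^{1/2+\gamma}$, we prove that the criterion is correct up to a polylogarithmic factor, and exactly correct when the matrix has bounded ratios. The exponent $1/2$ is optimal. Without bounded ratios, the exact single-vertex criterion can fail even for two communities. For communities of linear size we give a necessary and sufficient condition, valid for every sequence of connectivity matrices, which involves only single vertices and pairs.

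## 1. Introduction

In the stochastic block model [8], each of $n$ vertices receives one of $k$ hidden labels, and two vertices are joined with a probability determined by their labels. We ask when the graph determines the partition into communities exactly.

There is an obvious obstruction: some vertex may be ambiguous even to an observer who knows all the other labels. Mossel, Neeman and Sly [9] proved that for two symmetric communities there is no other obstruction. Their theorem covers all edge probabilities and leaves no gap at the threshold.

We study how far this principle extends. We allow polynomially many communities, unequal sizes, and connectivity matrices that are singular, have zeros, or have entries of different orders. We also identify two ways in which the principle breaks down.

## 2. Definitions and results

**Definition 2.1 (Block model).** Let $k\ge2$, let $\pi$ be a probability vector on $[k]$, and let $W\in[0,1]^{k\times k}$ be symmetric. To sample $(G,\sigma)\sim\mathcal G(n,\pi,W)$, give the vertices of $V=[n]$ independent labels $\sigma_v\sim\pi$, and join each pair $uv$ independently with probability $W_{\sigma_u\sigma_v}$. In the *symmetric model*, $\pi$ is uniform and $W$ has entries $p$ on the diagonal and $q$ elsewhere.

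All parameters may depend on $n$. We write $s_i=n\pi_i$ and $s=\min_i s_i$. With $w_{ij}(1)=W_{ij}$ and $w_{ij}(0)=1-W_{ij}$, the joint probability of $G$ and a labelling $\tau$ is
$$L(\tau)=\prod_v\pi_{\tau_v}\prod_{u<v}w_{\tau_u\tau_v}(G_{uv}).$$

**Definition 2.2 (Strong consistency).** An estimator is *strongly consistent* if it outputs the partition induced by $\sigma$ with probability tending to one (a.a.s.).

**Definition 2.3.** Let $P=P(n,\pi,W)$ be the least probability of error in guessing $\sigma_v$ from $G$ and all the other labels. For independent $X\sim\mathrm{Binom}(m,p)$ and $Y_1,\dots,Y_{k-1}\sim\mathrm{Binom}(m,q)$, let
$$P_k(m)=\Pr\big(\max_jY_j\ge X\big).$$

In the symmetric model we assume $p\ge q$, which can be arranged by complementing $G$. Throughout, $\gamma\in(0,1/2)$ is an arbitrary constant.

**Theorem 2.4 (Symmetric model).** Let $k\le n^{1-\gamma}$, and let $p\ge q$ be arbitrary. A strongly consistent estimator exists if and only if $P_k(\lfloor n/k\rfloor)=o(n^{-1})$.

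For $k=2$ this is the criterion of [9], where the labels are conditioned to be exactly balanced.

Say that $W$ has *bounded ratios* if there is a constant $C$ such that $w_{ij}(x)\le Cw_{i'j'}(x)$ for all $i,j,i',j',x$.

**Theorem 2.5 (General model).** Let $s\ge n^{1/2+\gamma}$, and let $W$ be arbitrary.

(a) Strong consistency requires $P=o(n^{-1})$.

(b) There is $C=C(\gamma)$ such that $P=o(n^{-1}\log^{-C}n)$ suffices.

(c) If $W$ has bounded ratios, then $P=o(n^{-1})$ suffices.

Some logarithmic factor in (b) is unavoidable. For communities of linear size we can say exactly what causes it.

**Definition 2.6.** A set $U$ of one or two vertices is *loose* if some $\tau\ne\sigma$ agrees with $\sigma$ outside $U$ and has $L(\tau)\ge\frac12L(\sigma)$.

**Theorem 2.7 (Characterization of consistency).** Let $\min_i\pi_i$ be bounded away from zero, and let $W$ be arbitrary. A strongly consistent estimator exists if and only if $P=o(n^{-1})$ and a.a.s. there is no loose set. Moreover, $P=o(1/(n\log n))$ suffices.

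### 2.1 Two examples

The first example shows that pairs cannot be omitted from Theorem 2.7, and that its factor $\log n$ is optimal.

**Proposition 2.8.** Let $\pi=(\frac12,\frac12)$, $W_{11}=0$ and $W_{12}=W_{22}=2d/n$. Then $P=o(n^{-1})$ if and only if $d-\log n\to\infty$. However, a strongly consistent estimator exists if and only if $d-\log n-\log\log n\to\infty$.

The second shows that the exponent $1/2$ in Theorem 2.5 is optimal, even for uniform $\pi$.

**Proposition 2.9.** There are models with uniform $\pi$ and $s\asymp n^{1/2-\gamma}$ in which $P=n^{-\omega(1)}$ but no estimator is strongly consistent.

### 2.2 The estimator

Our initial guess is a sample from the posterior distribution. The main step is to deduce from $P=O(n^{-1})$ that this guess is almost correct. We show that slightly less than half of a vertex's row of the adjacency matrix usually determines its label. Each entry lies in only two rows, so a very different labelling would have to pass more tests than its entropy allows. We then correct the remaining errors by a replica step. In Theorem 2.7 no correction is needed.

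These estimators use the parameters of the model, and we do not claim that they are efficient.

### 2.3 Relation to prior work

Abbe, Bandeira and Hall [2] found the two-community threshold at logarithmic degree independently of [9]. Abbe and Sandon [3] found it for fixed $\pi$ and $W=Q\log n/n$ with $Q$ fixed. Abbe [1] calls the mechanism local-to-global amplification and suggests that it holds more widely. For bounded $k$, Yun and Proutiere [12] obtained the optimal error exponent under regularity assumptions.

The closest results in precision are those of Zhou and Li [15] and Zhou [14]. They attain the single-vertex error rate up to a constant factor, with efficient algorithms. They assume bounded $k$, communities of linear size, comparable positive entries, and further separation conditions. Theorem 2.5(c) overlaps with their results in that regime.

For growing $k$, Zhang and Zhou [13] and Gao et al. [6] found the leading error exponent in assortative models. At the threshold for strong consistency their hypotheses require $k=n^{o(1)}$. For polynomial $k$, Chen and Xu [4] located the threshold for the signal in the equal-sized symmetric model up to constant factors. Hajek, Wu and Xu [7] showed that a single small hidden community requires a global condition as well as a local one. Proposition 2.9 has a parallel in high-dimensional Gaussian mixtures [10].

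We borrow the replica step from [9], in the leave-one-out form of [6]. The splitting of observations in Section 6.1 is in the spirit of Shannon, Gallager and Berlekamp [11]. We also use Finner's inequality [5] and the method of types.

### 2.4 Open problems

We do not have an exact criterion when $k\to\infty$ and $W$ neither comes from the symmetric model nor has bounded ratios. Nor do we treat the symmetric model with communities of size $n^{o(1)}$.

## 3. Testing the label of one vertex

From now on $n$ is large and $s\ge n^\gamma$. Constant factors in our lower bounds on $s$ play no role. Put
$$\kappa=1/\log n,\qquad \eta=n^{-\gamma/2},\qquad \bar P=P+n^{-3},$$
$$h^2(a,b)=(\sqrt a-\sqrt b)^2+(\sqrt{1-a}-\sqrt{1-b})^2 .$$
The constants $c,C>0$ may change between occurrences. An event holds *w.o.p.* if it has probability $1-n^{-\omega(1)}$. A labelling is *typical* if each label $i$ occurs $(1\pm\kappa^2)s_i$ times. By Chernoff's bound, $\sigma$ is typical w.o.p.

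Proposition 3.1, Lemma 3.2 and Proposition 3.3 below are proved in Section 6.

### 3.1 Removing observations

Let $\xi$ be a labelling of $A\subset V$. For a vertex $v\notin A$ with label $i$, the *row* $(G_{uv})_{u\in A}$ has law
$$\nu_i=\nu_i^\xi=\bigotimes_{u\in A}\mathrm{Bernoulli}(W_{i\xi_u}).$$
Let $\mathrm{err}(\xi)$ be the Bayes error for guessing $i\sim\pi$ from the row. For $J\subset[k]$, let $\mathrm{err}_J(\xi)$ be the Bayes error when all labels outside $J$ count as one answer. Call $\xi$ *$t$-full* if each label $i$ occurs at least $ts_i$ times.

In the symmetric model, if each label occurs exactly $m$ times in $\xi$, then plurality voting is a Bayes rule. Hence
$$\tfrac12P_k(m)\le \mathrm{err}(\xi)\le P_k(m).\tag{1}$$

**Proposition 3.1.** There is an absolute constant $C$ such that the following hold for $\kappa\le\delta\le1/10$.

(a) If $\xi$ is $(1-\delta)$-full, then $\mathrm{err}(\xi)\le n^{C\delta}\bar P$.

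(b) If $\xi$ is $(\frac12-\delta)$-full, then $\mathrm{err}_J(\xi)\le n^{C\delta}\sqrt{n\bar P\,\pi(J)/s}$.

(c) $P(n-1,\pi,W)\le C\bar P$.

(d) In the symmetric model, $P_k(\lfloor s\rfloor)+n^{-3}\asymp\bar P$.

Note that $n^{C\kappa}$ is a constant.

### 3.2 Perturbing the observations

Call two product measures $\mu,\nu$ on $\{0,1\}^A$ *close* if $\sum_uh^2(\mu_u(1),\nu_u(1))\le\eta$. The *rare set of $\mu$ against $\nu$* is
$$T(x)=\{u:\mu_u(x_u)>4\nu_u(x_u)\}.$$

**Lemma 3.2.** There is an integer $r=r(\gamma)\ge1$ such that close measures satisfy
$$\sum_u\mu(u\in T)\le4\eta,\qquad \mu(|T|>r)\le n^{-10},\qquad \mu\Big(\prod_{u\notin T}\frac{\mu_u(x_u)}{\nu_u(x_u)}>e^r\Big)\le n^{-10}.$$
In particular, every event $E$ satisfies
$$\mu(E,\ T=\emptyset)\le e^r\nu(E)+n^{-10}.\tag{2}$$

A single rare coordinate can defeat the Bayes rule, so we define a more robust one. Fix $\xi$. Let $D(x;B)$ be the Bayes rule that ignores the vertices in $B$. Let $R$ contain each vertex independently with probability $\kappa$, and put
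$$\psi_i(x,T)=\Pr\nolimits_R\big(D(x;R\cup T)\ne i\big).$$
Conditioning on $R\supset T'$ gives
$$\psi_i(x,T\cup T')\le\kappa^{-|T'|}\psi_i(x,T).\tag{3}$$

Say that $x$ *certifies* $i$ if $\psi_i(x,T)<\kappa^r/2$ for some $T$ with $|T|\le r$. At most one label is certified. Indeed, if $i\ne j$ were certified using $T$ and $T'$, then (3) would give $\psi_i(x,T\cup T')+\psi_j(x,T\cup T')<1$, which is impossible. Let $D^*(x)$ be the certified label if there is one, and arbitrary otherwise.

Suppose that $\xi$ is $(1-\delta)$-full, with $\kappa\le\delta\le1/30$. Deleting $R$ leaves it $(1-3\delta)$-full w.o.p., so Proposition 3.1(a) gives
$$\sum_i\pi_i\,\mathbb E_{\nu_i}\psi_i(x,\emptyset)\le n^{C\delta}\bar P.\tag{4}$$

**Proposition 3.3.** For such a $\xi$, suppose that $\mu_i$ is close to $\nu_i$ for every $i$. Let $T_i$ be the rare set of $\mu_i$ against $\nu_i$, and $T_i'$ that of $\nu_i$ against $\mu_i$. Then
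$$\sum_i\pi_i\mu_i(D^*\ne i)\le n^{C\delta}\bar P\log^{2r}n,$$
$$\sum_i\pi_i\big[\mu_i(D^*\ne i,\ T_i\ne\emptyset)+\nu_i(D^*\ne i,\ T_i'\ne\emptyset)\big]\le n^{C\delta}\bar P.$$

**Corollary 3.4.** Suppose also that $\pi_i'/\pi_i\in[\frac12,2]$, and that the Bayes error for the prior $\pi'$ and the laws $\mu_i$ is at most $n^{C\delta}\bar P$. Then, after increasing $C$, a single rule has error at most $n^{C\delta}\bar P$ in both testing problems.

*Proof.* Take the majority of $D^*$ and the two Bayes rules $D$ and $D'$. Under $\nu_i$, an error requires one of three events: $D$ errs; $D'$ errs and $T_i'=\emptyset$; or $D^*$ errs and $T_i'\ne\emptyset$. These are bounded by Proposition 3.1(a), by (2), and by Proposition 3.3 respectively. The argument under $\mu_i$ is the same. ∎

## 4. Sufficient conditions for strong consistency

Throughout this section $P=O(n^{-1})$. Let $\tau$ be drawn from the conditional law of $\sigma$ given $G$, conditionally independently of $\sigma$. Then $(G,\sigma,\tau)$ and $(G,\tau,\sigma)$ have the same law. For a permutation $\phi$ of $[k]$, write
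$$S=S_\phi=\{v:\tau_v\ne\phi(\sigma_v)\}.$$
The sets $\sigma^{-1}(i)$ and $\tau^{-1}(j)$ are *classes*, and their intersections are *cells*.

### 4.1 The initial guess

**Proposition 4.1.** If $s\ge n^{1/2+\gamma}$, then w.o.p. $|S_\phi|\le\sqrt n$ for some $\phi$.

We use two tools. First, for functions $f,f'$ on $V$, define the empirical conditional entropy
$$H(f\mid f')=\sum_v\log\frac{|\{u:f'_u=f'_v\}|}{|\{u:f'_u=f'_v,\ f_u=f_v\}|}.$$
Fix $f'$ and require each $(f'_v,f_v)$ to lie in a given set of $m$ pairs. The entropy bound for multinomial coefficients then gives
$$\#\{f:H(f\mid f')\le x\}\le(n+1)^me^x.\tag{5}$$

Second, let $f_a\ge0$ be functions of independent variables, with weights $\lambda_a\ge0$. Suppose that for each variable, the functions depending on it have total weight at most one. Finner's inequality [5] states that
$$\mathbb E\prod_af_a^{\lambda_a}\le\prod_a(\mathbb Ef_a)^{\lambda_a}.$$

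*Proof of Proposition 4.1.*

**Step 1: an entropy that measures disagreement.** Call a cell *pure* if it contains at least a $1-\kappa$ fraction of both its classes. The pure cells define a partial matching $M$ between $\sigma$-labels and $\tau$-labels. Let $J$ be the set of unmatched $\tau$-labels. Set $g(i,j)=j$ if $j\in J$ or $(i,j)\in M$, and $g(i,j)=*$ otherwise. Put
$$\rho_v=g(\sigma_v,\tau_v),\qquad S_0=\rho^{-1}(*),\qquad H=H(\rho\mid\sigma).$$
Define $\rho'$, $S_0'$ and $H'=H(\rho'\mid\tau)$ by exchanging $\sigma$ and $\tau$.

A vertex of $S_0$ lies in a matched $\tau$-class but outside its pure cell, so it contributes at least $\log(1/\kappa)$ to $H'$. Likewise, a vertex of $S_0'$ contributes that much to $H$. Any other vertex outside the pure cells has both labels unmatched. Since its cell is not pure, it contributes at least $\kappa$ to $H+H'$. Thus
$$|S_0|\le H'/\log\log n,\qquad \#\{v\text{ outside the pure cells}\}\le(H+H')\log n.\tag{6}$$
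Typical classes have more than $\sqrt n$ vertices. It therefore suffices to show that w.o.p. $\max(H,H')\le\sqrt n/\log^2n$, for then $M$ is the required permutation.

Fix an integer $t\ge\sqrt n/\log^2n$ and a partial matching $M$. Let $E$ be the event that $\sigma$ and $\tau$ are typical, their matching is $M$, and $H'\le H\in(t-1,t]$. There are at most $(k+1)^k=e^{o(t)}$ matchings, so by symmetry it is enough to prove
$$\Pr(E)\le e^{-ct}.$$
By (6), on $E$ we have $|S_0|=o(t)$, and $E$ is empty unless $n\pi(J)\le4t\log n$. We assume this bound. The number of possible pairs $(i,g(i,j))$ is then at most
$$k(|J|+2)\le 4tn\log n/s^2+2k=o(t/\log n).\tag{7}$$

**Step 2: random blocks.** Let $K$ be a large even constant. Independently of everything else, assign each vertex a uniform $\beta_v\in\{0,\dots,K\}$, and let $B_a=\beta^{-1}(a)$. Let $E_1\subset E$ be the event that in addition:

1. $S_0\subset B_0$;
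2. $\tau$ is $1/(K+2)$-full on each of $B_1,\dots,B_K$;
3. $H(\rho\mid\sigma,\beta)\ge t/2$.

Condition on an outcome of $(G,\sigma,\tau)$ in $E$. The first requirement has probability $e^{-o(t)}$. Given the first, the second holds w.o.p., because $S_0$ contains at most a $\kappa$ fraction of each $\tau$-class. For the third, the chain rule gives
$$H-H(\rho\mid\sigma,\beta)=H(\beta\mid\sigma)-H(\beta\mid\sigma,\rho)\le n\log(K+1)-H(\beta\mid\sigma,\rho).$$
By (5) and (7), it fails with probability at most $e^{-t/2+o(t)}$. Hence $\Pr(E)\le e^{o(t)}\Pr(E_1)$.

**Step 3: $\rho$ passes many tests.** A *window* for $B_0$ is a union of $K-1$ of the blocks $B_1,\dots,B_K$. For $a\ge1$, a window for $B_a$ is a union of $K/2-1$ blocks other than $B_0$ and $B_a$. On $E_1$, the labellings $\rho$ and $\tau$ agree on every window.

For $v\in B_a$ and a window $A$ for $B_a$, we predict $\rho_v$ from $\sigma_v$, the labelling $\rho_A$, and the row of $v$ on $A$.

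- If $a=0$, compute the Bayes guess $j$ and predict $g(\sigma_v,j)$.
- If $a\ge1$, use the rule attaining $\mathrm{err}_J(\rho_A)$. If its answer is in $J$, predict that answer. Otherwise predict the $M$-partner of $\sigma_v$, or $*$ if there is none.

On $E_1$, the prediction equals $\rho_v$ whenever the underlying guess about $\tau_v$ is right.

Given $\beta$ and $\tau_A$, the errors of the guesses based on $\tau_A$ are independent over $v\in B_a$. Suppose $\tau_A$ is as full as requirement 2 demands. By Proposition 3.1, the expected number of errors is at most
$$n^{C/K}\Big(1+\sqrt{n\pi(J)\cdot n/s}\Big)\le tn^{-\gamma/4}$$
if $K$ is large enough. Here we used $n/s\le tn^{-\gamma}\log^2n$.

Put $\alpha=1/(16K(K+1))$. Let $E_2\subset E_1$ be the event that for each block and each of its windows, at most $\alpha t/\log n$ predictions are wrong. A binomial variable with mean $\mu$ exceeds $x$ with probability at most $(e\mu/x)^x$, so
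$$\Pr(E_1\setminus E_2)\le Ce^{-\alpha\gamma t/5}.$$

**Step 4: no candidate passes so many tests.** Now condition only on $\sigma$ and $\beta$. Fix a candidate $\rho$ whose pairs $(\sigma_v,\rho_v)$ are among those counted in (7), with $\rho^{-1}(*)\subset B_0$ and $H_\rho:=H(\rho\mid\sigma,\beta)\ge t/2$. Let $f_{v,A}=1$ if the prediction for $v$ from $A$ equals $\rho_v$, and $f_{v,A}=n^{-2}$ otherwise. For $v\in B_a$, give this function weight $\lambda_a$, where
$$\lambda_0=\frac1{K-1},\qquad\lambda_a=\frac12\binom{K-2}{K/2-2}^{-1}\quad(a\ge1).$$
A pair between $B_0$ and another block carries total weight $1$. A pair between two other blocks carries weight $\frac12+\frac12$. Thus Finner's inequality applies. The total weight of the functions belonging to one vertex is $\frac K{K-1}$ or $\frac{K-1}{K-2}$, and both lie in $[1+1/K,\,2]$.

For fixed $a$ and $A$, the law of the prediction depends on $v\in B_a$ only through $\sigma_v$. So $\mathbb Ef_{v,A}\le Q(\rho_v\mid\sigma_v)$ for some $Q\ge0$ with $\sum_yQ(y\mid i)\le1+1/n$. Gibbs' inequality gives
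$$\prod_{v\in B_a}\mathbb Ef_{v,A}\le e^{1-H_a},$$
where $H_a$ is the contribution of $B_a$ to $H_\rho$. The weighted product $\Pi$ of all the $f_{v,A}$ therefore satisfies
$$\mathbb E\,\Pi\le Ce^{-(1+1/K)H_\rho}.$$

If $E_2$ holds with this $\rho$, then $\Pi\ge e^{-4(K+1)\alpha t}=e^{-t/(4K)}$. Apply Markov's inequality and sum over $\rho$ using (5) and (7):
$$\Pr(E_2)\le e^{t/(4K)+o(t)}\sum_{\ell\ge t/2-1}e^{\ell}e^{-(1+1/K)\ell}\le e^{-t/(4K)+o(t)}.$$
With Steps 2 and 3, this proves $\Pr(E)\le e^{-ct}$. ∎

The permutation $\phi$ need not preserve $W$. The next lemma shows that it nearly does.

**Lemma 4.2.** Let $m\ge1$. Then w.o.p., if $|S_\phi|\le m$ for some $\phi$, we have
$$\sum_{u<v}h^2(W_{\sigma_u\sigma_v},W_{\tau_u\tau_v})\le(m+k)\log^2n.\tag{8}$$

*Proof.* Write $\Delta$ for the left side and $\pi(\sigma)=\prod_v\pi_{\sigma_v}$. A given pair $(\sigma,\tau)$ has probability
$$\sum_G\frac{L(\sigma)L(\tau)}{\Pr(G)}\le\sum_G\sqrt{L(\sigma)L(\tau)}\le\frac{\pi(\sigma)+\pi(\tau)}2\,e^{-\Delta/2}.$$
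Each labelling has at most $k!\,(nk)^m$ partners satisfying the hypothesis. Sum over the pairs that violate (8). ∎

Taking $m=\sqrt n$ in the setting of Proposition 4.1, we find that w.o.p.
$$\sum_uh^2(W_{i\sigma_u},W_{\phi(i)\tau_u})\le\frac{C\sqrt n\log^2n}{s}\le\eta\qquad\text{for every }i.\tag{9}$$
Indeed, at least $s/2$ vertices have labels $(i,\phi(i))$, and the terms of (8) involving any one of them add up to at least half the left side of (9).

In the symmetric model we can handle much smaller communities.

**Proposition 4.3.** In the symmetric model, w.o.p. there is a $\phi$ such that $S_\phi$ meets each $\sigma$-class in at most $2\kappa s$ vertices.

*Proof.* Let $\theta=n^{-\gamma/6}$ and $m=\lceil(\frac12-\delta)s\rceil$. For a small constant $\delta$, Proposition 3.1(b) and (1) give $P_k(m)\le\theta^2$. With $X,Y_j$ as in Definition 2.3, let $t$ be the least integer with $\Pr(X\le t)\ge\theta$. Then $\Pr(\max_jY_j\ge t)\le\theta$, and so
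$$\Pr(X<t)\le\theta,\qquad\Pr(Y_1\ge t)\le4\theta/k.$$

A *configuration of order $a$* consists of sets $U_0\subset U$ with $|U\setminus U_0|=a$, together with a $K$-colouring of $U$ that is constant on $U_0$ and has at least $am$ bichromatic pairs. Here $K>1/\delta$ is a constant. For each configuration, fix $a$ disjoint batches of $m$ bichromatic pairs. Call the configuration *dense* if at least $(1-\alpha)a$ batches contain $t$ or more edges, where $\alpha=\gamma/20$.

Assume that $\sigma$ and $\tau$ are typical, and consider orders $a\ge\kappa s$.

Given $\tau$, there are at most $(C\log n)^a$ configurations in which $U$ is a $\tau$-class. Each fails to be dense with probability at most $2^a\theta^{\alpha a}$. So w.o.p. all of them are dense.

Given $\sigma$, consider the configurations in which $|U|\ge(1-\kappa^2)s$, the set $U_0$ lies in a $\sigma$-class, and every bichromatic pair has different $\sigma$-labels. The set $U_0$ omits at most $2a$ vertices of its class, and $\binom na\le(ek\log n)^a$. Hence there are at most $(Ck\log^3n)^a$ such configurations. Each is dense with probability at most $2^a(4\theta/k)^{(1-\alpha)a}$. Since $k^\alpha\theta^{1-\alpha}\le n^{-c}$, w.o.p. none is dense.

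Suppose that a $\tau$-class $U$ has $a\ge\kappa s$ vertices outside its largest cell $U_0$. At least $a|U|/2$ of its pairs join different cells. By averaging, some colouring of the cells makes at least $(1-1/K)a|U|/2\ge am$ pairs bichromatic. This configuration belongs to both families, a contradiction.

Thus each $\tau$-class has all but $\kappa s$ of its vertices in one $\sigma$-class. All classes have size $(1\pm\kappa^2)s$, so the claim follows. ∎

### 4.2 Covering the errors

We next bound $|S|$ in two settings.

- **Symmetric model.** Let $E$ be the event that $\sigma,\tau$ are typical and the conclusion of Proposition 4.3 holds.
- **Linear sizes.** Take $\gamma=1/4$ and fix one of the boundedly many permutations $\phi$. Let $E=E_\phi$ be the event that $\sigma,\tau$ are typical, $|S_\phi|\le\sqrt n$, and (8) holds with $m=\sqrt n$. Some $E_\phi$ holds w.o.p.

In the second setting, put $\sigma'=\phi^{-1}\circ\tau$, $\pi_i'=\pi_{\phi(i)}$ and $W'_{ij}=W_{\phi(i)\phi(j)}$. Then $(G,\sigma')\sim\mathcal G(n,\pi',W')$, and this model has the same value of $P$. If $E_\phi$ is nonempty, then
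$$\pi_i'/\pi_i=1+O(\kappa^2),\qquad h^2(W_{ij},W'_{ij})\le Cn^{-3/2}\log^2n.$$
The row laws of the two models are therefore close for every $\xi$, and Corollary 3.4 applies.

Let $\kappa\le\delta\le10^{-3}$, and let $R$ contain each vertex independently with probability $\delta$. Guess the label of each $v\in R$ from its row on $V\setminus R$ and the labelling $\sigma_{V\setminus R}$. In the symmetric model use the Bayes rule, breaking ties in favour of the class containing the smallest vertex. For linear sizes use the rule of Corollary 3.4.

Let $F$ be the set of vertices guessed wrongly, with the convention that $F=\emptyset$ unless $\sigma_{V\setminus R}$ is $(1-5\delta)$-full (for both $\pi$ and $\pi'$ in the second setting). Define $F'$ in the same way from $\tau$ in the first setting, and from $\sigma'$ in the second. Errors are independent given $R$ and the labels outside it. So for every $t\ge1$,
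$$\mathbb E\binom{|F|}t,\ \ \mathbb E\binom{|F'|}t\ \le\ \frac{(\delta n^{1+C\delta}\bar P)^t}{t!}.\tag{10}$$

Given an outcome in $E$, we have $S\subset R$ with probability $\delta^{|S|}$, and given this the fullness condition holds w.o.p. When both occur, the two sets of guesses correspond under $\phi$. They cannot both be right at a vertex of $S$, so
$$S\subset F\cup F'.\tag{11}$$

**Lemma 4.4.** In both settings, for all $m\ge1$,
$$\Pr(E,\ |S|=m)\le4\Big(\frac{Cn\bar P\log n}m\Big)^{m/2}.$$

*Proof.* Take $\delta=\kappa$. By (11),
$$\tfrac12\kappa^m\Pr(E,\ |S|=m)\le\Pr(|F|\ge m/2)+\Pr(|F'|\ge m/2).$$
By (10) with $t=\lceil m/2\rceil$, each term on the right is at most $(C\kappa n\bar P/m)^{m/2}$. ∎

If $nP\log n\to0$, it follows that a.a.s. $\tau$ induces the true partition. This proves the last assertion of Theorem 2.7. If only $nP=O(1)$, it still follows that $|S|\le\log^2n$ w.o.p. in the symmetric model.

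### 4.3 The replica step

For each vertex $v$, draw a posterior sample $\xi$ given $G-v$. By Proposition 3.1(c), the preceding results apply to it. Thus w.o.p. $\xi$ is typical and differs from $\phi\circ\sigma$ on a set $S$ of size $o(s)$, where $\phi$ depends on $v$.

It suffices to guess $\phi(\sigma_v)$ from $\xi$ and the row of $v$ with error probability $o(n^{-1})$. To see this, let $U_v$ be the $\xi$-class with the guessed label. Then a.a.s. every $U_v$ differs from the community of $v$ in $o(s)$ vertices, so $u$ and $v$ share a community exactly when $|U_u\cap U_v|\ge s/2$.

Condition on $\xi$ and $\sigma_{V-v}$ satisfying the w.o.p. conclusions above. The label $i=\sigma_v$ still has law $\pi$, and $\pi_i\le2\pi_{\phi(i)}$. Given $i$, the row has law
$$\mu_{\phi(i)}:=\bigotimes_{u\ne v}\mathrm{Bernoulli}(W_{i\sigma_u}).$$

*Proof of Theorem 2.5(b) and (c).* By (9), each $\mu_j$ is close to $\nu_j^\xi$. Proposition 3.3 with $\delta=\kappa$ shows that $D^*$ errs with probability $O(\bar P\log^{2r}n)$. This proves (b).

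If $W$ has bounded ratios, Lemma 3.2 gives $\mu_j(x)\le C\nu^\xi_j(x)$ outside a set of $\mu_j$-measure $2n^{-10}$. The Bayes rule for $\xi$ then errs with probability $O(\bar P)$, which proves (c). ∎

*Proof of sufficiency in Theorem 2.4.* By Proposition 3.1(d), $P=o(n^{-1})$. If $s\,h^2(p,q)\ge\log^2n$, the Bhattacharyya bound gives
$$P\le k^2\big(1-h^2(p,q)/k\big)^{n-1}=n^{-\omega(1)},$$
and Lemma 4.4 finishes the proof.

Otherwise $\mu_j$ is close to $\nu_j^\xi$, because they differ in at most $|S|\le\log^2n$ coordinates. If $p\le2q$ and $1-q\le2(1-p)$, the proof of (c) applies. In the remaining cases, either $p$ or $1-q$ is at most $C\log^2n/s$. Keep $m=\lceil(1-\kappa)s\rceil$ vertices of each $\xi$-class, and use plurality voting on them.

Suppose first that $p\le C\log^2n/s$. Let $X$ and $Y_j$ count the kept neighbours of $v$ outside $S$, in the correct class and the other classes respectively. Let $Z$ count its neighbours in $S$. These variables are independent, $\Pr(Z\ge z)\le\eta^z$, and an error implies $X\le\max_jY_j+Z$.

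If the row had law $\nu^\xi_{\phi(i)}$, then $X$ and the $Y_j$ would have the same laws, and $Z$ would vanish with probability at least $1/2$. Therefore
$$\Pr(X\le\max_jY_j)\le2P_k(m)=O(\bar P).$$
Put $\Lambda=\log^3n$. Comparing consecutive binomial probabilities gives
$$\Pr(X\le y+1)\le\Lambda\Pr(X\le y)\qquad(y\ge0).\tag{12}$$
The error probability is thus at most $\sum_{z\ge0}(\eta\Lambda)^z\,O(\bar P)=O(\bar P)$.

If instead $1-q\le C\log^2n/s$, count non-neighbours. An error now implies $\min_jY_j\le X+Z$. Each $Y_j$ satisfies (12). So does their minimum, because multiplying the probabilities of independent events by at most $\Lambda$ multiplies the probability of their union by at most $\Lambda$. The rest of the argument is unchanged. ∎

### 4.4 Pairs of vertices

*Proof of sufficiency in Theorem 2.7.* We show that a.a.s. $\tau$ induces the true partition. Suppose not. Then along a subsequence, $k$ and $\phi$ can be fixed so that $\Pr(E_\phi,\ S\ne\emptyset)\ge c$.

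Since $nP\to0$, Lemma 4.4 gives an $m_0=o(\log n)$ such that $\Pr(E_\phi,\ |S|>m_0)\to0$. Let $E^*\subset E_\phi$ be the event that $1\le|S|\le m_0$ and (8) holds with $m=m_0$. Its probability is bounded away from zero. On $E^*$, for all labels $i,j$ and all $v\in S$,
$$h^2(W_{ij},W'_{ij})\le\frac{C\log^3n}{n^2},\qquad h^2(W_{\sigma_vj},W'_{\sigma'_vj})\le\frac{C\log^3n}n.\tag{13}$$

For distinct $u,v\in S$, consider the eight numbers $w_{ij}(G_{uv})$ and $w'_{ij}(G_{uv})$ with $i\in\{\sigma_u,\sigma_u'\}$ and $j\in\{\sigma_v,\sigma'_v\}$. By (13), their square roots differ by at most $n^{-0.49}$. Join $u$ and $v$ in a graph $\Gamma$ on $S$ if all eight are at most $n^{-0.9}$. For a pair that is not joined, all eight agree up to a factor $1+O(n^{-0.04})$.

Call $\{i,j\}$ *degenerate* if $w_{ij}(x)\le n^{-3/2}$ for some $x$. By (13), we then have $w'_{ij}(x)\le2n^{-3/2}$. A pair of vertices is *exceptional* for a labelling if its labels are degenerate and it is in this unlikely state $x$.

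**Step 1: the components of $\Gamma$.** We claim that on $E^*$, outside an event of probability $o(1)$, every component of $\Gamma$ has at most two vertices, and no component meets both a $\sigma$-exceptional pair and a $\sigma'$-exceptional pair.

Suppose the claim fails. Add to $S$ at most two vertices so as to include the offending exceptional pairs, if any. Use the covering of Section 4.2 with a constant $\delta$ so small that (10) gives $\mathbb E|F|^2,\ \mathbb E|F'|^2\le n^{0.1}$. With conditional probability at least $\delta^{m_0+2}/2=n^{-o(1)}$, the set $R$ contains the enlarged set and (11) holds.

Call a pair $uv$ *surprising* if $w_{\sigma_u\sigma_v}(G_{uv})\le n^{-0.9}$. Any path on three vertices in $\Gamma$ has two vertices in $F$ or two in $F'$. So, possibly after exchanging the two models, $R$ contains one of the following:

- two vertices of $F$ joined by a path of one or two surprising pairs;
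- a vertex of $F$ that lies in a $\sigma$-exceptional pair;
- distinct vertices $u,v,v'$ with $u\in F$, $uv$ surprising and $vv'$ $\sigma$-exceptional.

Given $\sigma$ and $R$, the pairs inside $R$ are independent of $F$. These configurations therefore have total probability at most
$$Cn^{0.1}\big(n^{-0.9}+n^{1-1.8}+n^{1-1.5}+n^{2-0.9-1.5}\big)=O(n^{-0.3}).$$
Dividing by $n^{-o(1)}$ proves the claim.

**Step 2: contiguity.** We show that $|\pi_i-\pi_i'|=O(n^{-1/2})$, and that for nondegenerate $\{i,j\}$,
$$|W_{ij}-W'_{ij}|=O(\sqrt b/n),\qquad\text{where }b=W_{ij}(1-W_{ij}).\tag{14}$$
By (13), $b\sim W'_{ij}(1-W'_{ij})$.

By Chebyshev's inequality, outside an event of probability less than $\Pr(E^*)/2$, the following holds in both models. The class sizes are within $C\sqrt n$ of their means, and for nondegenerate $\{i,j\}$ the centred edge count between classes $i$ and $j$ is at most $Cn\sqrt b$ in absolute value.

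By Bernstein's inequality, w.o.p. each vertex contributes at most $(\sqrt{nb}+1)\log^2n$ in absolute value to this centred count. Since $n\sqrt b\ge n^{1/4}/2$, deleting $S$ changes the count by $o(n\sqrt b)$. So for some outcome in $E^*$, the edge density between the two classes outside $S$ is within $O(\sqrt b/n)$ of both $W_{ij}$ and $W'_{ij}$. This proves (14). The class sizes give the bound on $\pi-\pi'$ in the same way.

*Clean* a labelled graph by reversing the state of every exceptional pair. The likelihood ratio between the two cleaned models, in either direction, has second moment at most
$$(1+C/n)^n(1+C/n^2)^{n^2}=O(1).$$
Hence the two cleaned models have the same a.a.s. events.

**Step 3: a loose set.** Let $L'_U(\xi)$ be the product of the factors involving a vertex of $U$ in the joint probability of $G$ and $\xi$ under $(\pi',W')$. For $|U|\le2$, call $U$ *$L'$-loose for $\xi$* if some other labelling that agrees with $\xi$ outside $U$ has at least half this value of $L'_U$.

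By hypothesis, a.a.s. no set is $L'$-loose for $\sigma'$. The same is true after cleaning $(G,\sigma')$. Indeed, given the cleaned graph and a loose set in it, an exceptional pair meets that set with probability only $O(n^{-1/2})$. By Step 2, a.a.s. the cleaned version of $(G,\sigma)$ has no $L'$-loose set either. So a.a.s. every set that is $L'$-loose for $\sigma$ in $G$ meets a $\sigma$-exceptional pair. The same statement holds with the two models exchanged.

Take an outcome in $E^*$ with all these properties, and a component $U$ of $\Gamma$. By Step 1 and symmetry, we may assume that $|U|\le2$ and that $U$ meets no $\sigma$-exceptional pair. Obtain $\xi$ from $\sigma$ by using $\sigma'$ on $U$, and $\xi'$ from $\sigma'$ by using $\sigma$ on $U$. The set $U$ is $L'$-loose for neither $\sigma$ nor $\sigma'$, so
$$L'_U(\xi)<\tfrac12L'_U(\sigma),\qquad L'_U(\xi')<\tfrac12L'_U(\sigma').$$

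However, $L'_U(\xi)$ and $L'_U(\sigma')$ differ only in the $o(\log n)$ factors between $U$ and $S\setminus U$, and none of these pairs is in $\Gamma$. Hence $L'_U(\xi)=(1+o(1))L'_U(\sigma')$. Likewise $L'_U(\xi')=(1+o(1))L'_U(\sigma)$. This contradicts the two inequalities. ∎

## 5. Necessary conditions for strong consistency

Together with Proposition 3.1(d), the next result gives the necessity statements in Theorems 2.4, 2.5 and 2.7.

**Proposition 5.1.** If $s\ge n^\gamma$ and a strongly consistent estimator exists, then a.a.s. there is no loose set, and $P=o(n^{-1})$.

*Proof.* Let $Z=\sum_\tau L(\tau)/L(\sigma)$, summed over labellings at Hamming distance one or two from $\sigma$. We may take the estimator to be deterministic. Let $\mathcal S$ be the event that it succeeds and $\sigma$ is typical.

For fixed $G$, the labellings in $\mathcal S$ induce the same partition, so they are at mutual distance greater than four. The labellings at distance one or two from them are therefore distinct, and the estimator fails on each. It follows that $\mathbb E[Z1_{\mathcal S}]$ is at most the failure probability. Thus $Z\to0$ in probability, and a.a.s. no set is loose.

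Now suppose that $P\ge c/n$ along a subsequence. Call labels $i,j$ *near* if $\sum_ls_l\,h^2(W_{il},W_{jl})\le\log^2n$. Let $\sigma^{v\to j}$ be $\sigma$ with $v$ relabelled $j$, and put
$$z_v=\min\Big\{1,\ \sum_{j\ne\sigma_v,\ j\text{ near }\sigma_v}\frac{L(\sigma^{v\to j})}{L(\sigma)}\Big\}.$$
Call $v$ *fragile* if its row does not certify $\sigma_v$ with respect to $\sigma_{V-v}$. Let $X_v=z_v1\{v\text{ is fragile}\}$ and $X=\sum_vX_v$. Then $X\le Z$.

*First moment.* Resample the label of $v$ given $G$ and $\sigma_{V-v}$. The new label differs from the old one with probability at least $P$. By the Bhattacharyya bound, as in Lemma 4.2, the two labels are near w.o.p. They are exchangeable given the row and $\sigma_{V-v}$, and at most one label is certified. Hence $\mathbb EX_v\ge P/3$.

*Second moment.* Fix $u\ne v$ and condition on the other labels, which are $(1-\kappa)$-full w.o.p. The label and row of $u$ on $V\setminus\{u,v\}$ are now independent of those of $v$.

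Suppose that $w_{\sigma_u\sigma_v}(G_{uv})>\eta$. Replacing one label by a near label changes the square root of this factor by at most $\log n/\sqrt s=o(\sqrt\eta)$. So $z_v\le2z_v^-$ and $z_u\le2z_u^-$, where the superscript means that the other vertex is deleted. These two variables are conditionally independent. Each has mean $O(P)$ by Proposition 3.1(a), because $\min(1,z)\le2z/(1+z)$ and resampling errs at most twice as often as the Bayes rule. This case contributes $O(P^2)$ to $\mathbb EX_uX_v$.

For the other case, note that if $v$ is fragile then its row $x$ satisfies $\psi_{\sigma_v}(x,\{u\})\ge\kappa^r/2$. This event does not involve $u$, and by (4) it has probability $O(P\log^rn)$. The corresponding event for $u$ is conditionally independent of it. Given both, the probability that $w_{\sigma_u\sigma_v}(G_{uv})\le\eta$ is at most $\eta$. This case contributes $O(\eta P^2\log^{2r}n)=o(P^2)$.

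Thus $\mathbb EX^2\le\mathbb EX+Cn^2P^2\le C(\mathbb EX)^2$. By the Paley–Zygmund inequality, $X$ does not tend to zero in probability. This contradicts $X\le Z$. ∎

## 6. Testing estimates and examples

### 6.1 Estimates for fewer observations

*Proof of Proposition 3.1.* Let $Q_i(l,x)=\pi_lw_{il}(x)$. Let $\epsilon(m)$ be the Bayes error for guessing $i\sim\pi$ from $m$ independent samples of $Q_i$, so that $P=\epsilon(n-1)$. Put
$$o_{ij}(\ell)=\sum_z\min\{Q_i^{\otimes\ell}(z),Q_j^{\otimes\ell}(z)\},\qquad b_{ij}=\sum\sqrt{Q_iQ_j}.$$
We use the standard inequalities $\frac12b_{ij}^{2\ell}\le o_{ij}(\ell)\le b_{ij}^\ell$ and $o_{ij}(\ell+\ell')\ge o_{ij}(\ell)o_{ij}(\ell')$.

Fix $m\ge n/4$. For $i\ne j$, let $\epsilon_{ij}$ be the probability that the label is $i$ and the Bayes guess from $m$ samples is $j$. Then
$$\epsilon_{ij}\le(\pi_i+\pi_j)\,o_{ij}(m).\tag{15}$$

For nonnegative numbers $a_i,x_i$ with $a_j=\max_ia_i$, we have
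$$\sum_ia_ix_i-\max_ia_ix_i\ge\sum_{i\ne j}a_i\min(x_i,x_j).$$
Indeed, if the maximum on the left is attained at $i\ne j$, the remaining term $a_jx_j$ is at least $a_ix_j$. Apply this with $a_i=\pi_iQ_i^{\otimes m}(y)$ and $x_i=Q_i^{\otimes\ell}(z)$, and sum over $y$ and $z$:
$$\epsilon(m+\ell)\ge\sum_{i\ne j}\epsilon_{ij}\,o_{ij}(\ell).\tag{16}$$

Call $(i,j)$ *relevant* if $\epsilon_{ij}\ge n^{-5}$. The other pairs contribute at most $n^{-3}$ to $\epsilon(m)$. For a relevant pair, (15) gives $b_{ij}^m\ge n^{-5}$, so $o_{ij}(\ell)\ge\frac12n^{-40\ell/n}$. Therefore
$$\epsilon(m)\le2n^{40\ell/n}\epsilon(m+\ell)+n^{-3}.\tag{17}$$
This proves (c).

Bayes errors decrease when observations are added. A sample of $\lfloor(t-\delta)n\rfloor$ labels w.o.p. contains each $i$ at most $ts_i$ times. So each Bayes error for a $t$-full $\xi$ is at most twice the corresponding error for such a sample. With (17), this proves (a).

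For (b), we may assume $J\ne\emptyset$. Take $m=\lfloor(\frac12-2\delta)n\rfloor$. For relevant pairs,
$$o_{ij}(n-1-m)\ge o_{ij}(m)\,o_{ij}(n-1-2m)\ge n^{-C\delta}\frac{\epsilon_{ij}}{\pi_i+\pi_j}.$$
Thus (16) gives
$$\sum_{(i,j)\text{ relevant}}\frac{\epsilon_{ij}^2}{\pi_i+\pi_j}\le n^{C\delta}P.$$
The sum of $\pi_i+\pi_j$ over pairs with $i\in J$ or $j\in J$ is at most $2(k\pi(J)+|J|)\le4n\pi(J)/s$. Cauchy–Schwarz now bounds the sum of $\epsilon_{ij}$ over these pairs by $n^{C\delta}\sqrt{n\bar P\pi(J)/s}$, which proves (b).

For (d), part (a) and (1) give $P_k(\lfloor s\rfloor)\le C\bar P$. Conversely, $\lceil(1+\kappa)n\rceil$ samples w.o.p. contain each label at least $s$ times. So $\epsilon(\lceil(1+\kappa)n\rceil)\le P_k(\lfloor s\rfloor)+n^{-3}$, and (17) with $m=n-1$ finishes the proof. ∎

### 6.2 Estimates for perturbed observations

*Proof of Lemma 3.2.* Let $h_u^2$ be the $u$th term in the definition of closeness. If $a>4b$, then $(\sqrt a-\sqrt b)^2\ge a/4$. Hence $\mu(u\in T)\le4h_u^2$, and by independence $\mu(|T|>r)\le(4\eta)^r$.

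Let $z_u=\sqrt{\nu_u(x_u)/\mu_u(x_u)}$, and let $Y_u$ be $-2\log z_u$ truncated to $[-\log4,\log4]$. The logarithm of $\prod_{u\notin T}\mu_u(x_u)/\nu_u(x_u)$ is at most $\sum_uY_u$. We have
$$|Y_u|\le C|1-z_u|,\qquad Y_u\le2(1-z_u)+C(1-z_u)^2.$$
Also $\mathbb E_\mu(1-z_u)=h_u^2/2$ and $\mathbb E_\mu(1-z_u)^2\le h_u^2$. Thus $\mathbb E_\mu e^{\lambda Y_u}\le\exp(C8^\lambda h_u^2)$ for $\lambda\ge1$. Choosing $8^\lambda=1/\eta$ gives
$$\mu\Big(\sum_uY_u>r\Big)\le C\eta^{r/\log8}.$$
Take $r$ large enough. ∎

*Proof of Proposition 3.3.* Let $\bar\epsilon_i=\mathbb E_{\nu_i}\psi_i(x,\emptyset)$, and fix $T$ with $|T|\le r$. If $D^*\ne i$, then $\psi_i(x,T)\ge\kappa^r/2$. The latter event depends only on coordinates outside $T$. By (3) and Markov's inequality, its $\nu_i$-probability is at most $2\kappa^{-2r}\bar\epsilon_i$. Applying (2) to the coordinates outside $T$ gives
$$\mu_i(D^*\ne i,\ T_i=T)\le\big(2e^r\kappa^{-2r}\bar\epsilon_i+n^{-10}\big)\prod_{u\in T}\mu_i(u\in T_i).$$
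The same bound holds with $\nu_i,T_i'$ in place of $\mu_i,T_i$, and needs no change of measure.

The products sum over nonempty $T$ to at most $e^{4\eta}-1=o(\kappa^{2r})$. A rare set has size greater than $r$ with probability at most $n^{-10}$. Summing over $T$ and $i$, and using (4), proves both inequalities. ∎

### 6.3 The examples

*Proof of Proposition 2.8.* The Bayes rule answers $2$ exactly when the vertex has a neighbour labelled $1$. So $P=\frac12(1-d/n)^{n-1}$, which gives the first claim. If $d-\log n-\log\log n\to\infty$, then $nP\log n\to0$ and Theorem 2.7 applies.

Otherwise, by Proposition 5.1, it suffices to consider a subsequence with $\log n\le d\le\log n+\log\log n+C$. Given a typical $\sigma$, count the vertices labelled $2$ that have exactly one neighbour labelled $1$. This count is binomial with mean of order $nde^{-d}\ge c$, so such a vertex exists with probability bounded away from zero. Exchanging its label with that neighbour's keeps class $1$ independent and preserves its size. It therefore preserves $L$, and the pair is loose. ∎

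*Proof of Proposition 2.9.* Let $k\asymp n^{1/2+\gamma}$ be even. Call labels $1,2$ *special*, and divide the other labels into equal halves $I_1,I_2$. Put $w=\log^2n/n$. Set $W_{ll}=1$ for $l\ge3$, and $W_{al}=W_{la}=w$ for $a\in\{1,2\}$ and $l\in I_a$. All other entries are zero.

Given the other labels, w.o.p. an ordinary vertex is identified by the clique it joins, and a special vertex by the half containing its neighbours. Hence $P=n^{-\omega(1)}$.

Say that a special vertex *touches* a class if it has a neighbour there. Let $v$ be the first special vertex. The following event $\mathcal T$ holds a.a.s.:

- $\sigma$ is typical, and the numbers of vertices in the two halves differ by at most $n^{0.6}$;
- at most $s\log^3n$ classes are touched, and at most $\log^2n$ of them by $v$;
- no class touched by $v$ is touched by another special vertex.

The last property holds because $s^2w\log^2n\to0$.

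On $\mathcal T$, give $v$ the other special label. Also exchange the labels of the classes it touches with those of uniformly chosen distinct untouched classes in the other half. The new labelling is compatible with $G$ and induces a different partition. The number of pairs with edge probability $w$ changes by $O(n^{0.6}+s^2\log^2n)=o(1/w)$, so $L$ changes by a factor $1+o(1)$.

Each half has $k/2-O(s\log^3n)$ untouched classes, and $s\log^5n=o(k)$. So the same random operation, applied to the new labelling, returns to $\sigma$ with $1+o(1)$ times the forward probability. Summing over graphs and labellings, every estimator satisfies
$$\Pr(\mathcal T,\ \text{success})\le(1+o(1))\Pr(\text{failure}).$$
Hence no estimator is strongly consistent. ∎
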